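\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bO}{\bar{\mathcal O}}
\newcommand{\bK}{\bar K}
\newcommand{\g}{\mathfrak g}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\tdd}{\tfrac{\mathrm d}{\mathrm dx}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}

\title[Formal invariants of connections in any rank]{Formal invariants of meromorphic connections in any rank and jets of meromorphic differentials}
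\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klime\v s has shown that the formal gauge class of a singular traceless $2\times2$ system is encoded in a jet of a meromorphic quadratic differential. We extend this classification to $n\times n$ systems with a cyclic leading matrix, of any Poincar\'e rank $k\geq1$, with no condition on ramification, multiplicities or resonances. Each class contains exactly one polynomial normal form. In the absence of resonances, the normal forms with given exponential parts and exponents fill an affine-linear space of differentials of explicit dimension.

We then allow any leading term and any reductive group. A non-resonant system is determined by its coefficients modulo $x^{(2h-1)k}$, where $h$ is the Coxeter number, and this order is optimal. Finally we obtain the formal invariants of unfoldings, and show that they may diverge.
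\end{abstract}

\maketitle

\section{Introduction}

A singular point of a meromorphic connection of rank $n$ is described, in a local frame, by a linear system
\begin{equation}\label{eq:system}
\delta y=A(x)y,\qquad \delta=x^{k+1}\tdd .
\end{equation}
Two systems are \emph{formally gauge equivalent} if they are related by $y\mapsto T(x)y$ with $T\in\GL_n(\C[[x]])$. If poles and ramification were allowed in $T$, the classification would be the theorem of Hukuhara, Turrittin and Levelt. Here they are not, and the vector bundle contributes further invariants. Balser, Jurkat and Lutz \cite{BJL} describe these through a canonical formal fundamental solution. Normal forms of the system itself are classical when $A(0)$ has distinct eigenvalues, and Bremer and Sage \cite{BS} obtain them when the leading term is regular semisimple for a parahoric filtration. We assume throughout that $k\geq1$, the case $k=0$ being the classical Fuchsian theory.

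In the $\mathfrak{sl}_2(\C)$ case Klime\v s \cite[Theorem 2.7]{K} has solved the problem for all degeneracies. Such a system with $A(0)\neq0$ is equivalent to an equation $\delta^2y_1=Q(x)y_1$, and the invariant is a jet of the quadratic differential $Q\,(\mathrm dx/x^{k+1})^2$. For instance, if $Q$ vanishes to an order $m$ with $0<m<2k$, the invariant is $Q$ modulo $x^{k+m}$.

In rank $n$, a system is equivalent to a scalar equation
\begin{equation}\label{eq:L}
Ly_1=0,\qquad L=\delta^n-Q_1(x)\delta^{n-1}-\dots-Q_n(x),
\end{equation}
with power series coefficients exactly when the matrix $A(0)$ is cyclic. In the given coordinate it is then described by the differentials $Q_j\,(\mathrm dx/x^{k+1})^j$. In \S\,\ref{sec:2} we classify all such systems. We call \emph{type} the collection of the exponential parts and exponents of $L$. The main result, Theorem~\ref{thm:main}, gives for every type a polynomial normal form which occurs exactly once in each class. For a non-resonant type the normal forms are the points of an affine-linear space of tuples $(Q_1,\dots,Q_n)$. When the exponential parts are distinct and form a single plane branch, the coordinates of this space are indexed by the gaps of the semigroup of the branch (Corollary~\ref{cor:curve}). For $n=2$ we recover Klime\v s's classification, with a correction in one resonant case (Example~\ref{ex:two}).

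Three examples in rank $3$ explain the form of the statement. The normal form cannot be obtained by truncating each $Q_j$ (Example~\ref{ex:jets}). At a resonance it cannot depend continuously on $L$ (Example~\ref{ex:res}). If $A(0)$ is not cyclic, continuous invariants may fail to separate the classes even without resonance (Example~\ref{ex:noncyclic}).

What persists for an arbitrary leading term, and an arbitrary reductive structure group, is the sufficiency of an explicit jet. This is proved in \S\,\ref{sec:3} (Theorem~\ref{thm:G}). The order reduces to Klime\v s's for $\mathfrak{sl}_2(\C)$, and its maximal value is optimal for every simple group. We do not claim normal forms in this generality. The determinacy theorems of Babbitt and Varadarajan \cite{BV} and Fernandez Herrero \cite{FH} concern the coarser equivalence with poles.

Lastly, \S\,\ref{sec:4} treats unfoldings, whose formal invariants were found in \cite[Theorem 6.1]{K} for $n=2$ and $m\leq1$. We obtain them for every non-resonant operator \eqref{eq:L}, and show that for $n=2$ and each $2\leq m<2k$ they can be divergent series in the parameters.

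The proofs borrow several ideas. The indicial polynomials attached to exponential parts are used as in van Hoeij \cite{vH}. The ordering of the exponential parts is a $P$-ordering in the sense of Bhargava \cite{Bh}. Eliminating terms along the semigroup of a branch goes back to Zariski \cite{Z}, and the further reduction at resonances follows the principle of Baider's unique normal forms \cite{Ba}. The bundles considered here are regular points of the deformed affine Springer fibers of Frenkel and Zhu \cite{FZ}, and our count \eqref{eq:d} is analogous to Bezrukavnikov's formula \cite{Be} for the undeformed fibers. A relation between irregularity and the singularities of spectral curves is due to Hiroe \cite{Hi}.

\section{Singularities of companion systems}\label{sec:2}

\begin{notation}
Let $\cO=\C[[x]]$ and $K=\C((x))$. Let $\bK$ be the field of Puiseux series, $v$ its valuation with $v(x)=1$, $\bO$ its valuation ring, and $\lt(f)$ the leading term of $f\in\bK$. The automorphism $\sigma:x^s\mapsto \mathrm e^{2\pi \mathrm is}x^s$ has finite orbits and fixed field $K$. We write $L\sim L'$ when the companion systems of two operators \eqref{eq:L}, with $Q_j\in\cO$, are formally gauge equivalent.
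\end{notation}

\subsection{Generators, types and levels}

Attach to $L$ the module $\Lambda=\cO[\delta]/\cO[\delta]L$, and let $u$ be the class of $1$. Reduction modulo $x$ is a ring homomorphism $\cO[\delta]\to\C[y]$, written $P\mapsto P^\circ$, and $\Lambda/x\Lambda=\C[y]/(L^\circ)$. Call $u'\in\Lambda$ a \emph{generator} if $u',\delta u',\dots,\delta^{n-1}u'$ is an $\cO$-basis. By Nakayama's lemma, $Pu$ is a generator if and only if $P^\circ$ vanishes at no root of $L^\circ$. A gauge transformation is a change of basis of $\Lambda$. Hence \emph{$L'\sim L$ if and only if $L'$ annihilates a generator of $\Lambda$}. The same argument brings any system \eqref{eq:system} with cyclic $A(0)$ to companion form.

Let $\cP$ be the set of finite sums $\lambda=\sum_{s<k}c_sx^s$ with $s\in\Q$. For $\lambda,\lambda'\in\cP$ put
\[
\kappa(\lambda,\lambda')=\min\{k,\,v(\lambda-\lambda')\},\qquad \theta_\lambda=x^{-k}(\delta-\lambda).
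\]
A nonzero $P\in\bK[\delta]$ has a unique expansion $\sum_sx^sp_s(\theta_\lambda)$ with polynomials $p_s$. Let $v_\lambda(P)$ be the least $s$ which occurs, and let $\ini_\lambda P=x^sp_s(\theta)$ be the corresponding term. These terms multiply by the rule $\theta x^s=x^s(\theta+s)$, so that $\ini_\lambda(PP')=\ini_\lambda P\cdot\ini_\lambda P'$.

We use the Hukuhara--Turrittin--Levelt theorem in the following form \cite[Chapter 3]{PS}. Every monic operator over $\bK$ is a product of factors $\delta-\mu$. Call the terms of degree $<k$ of $\mu$ the \emph{exponential part} of the factor. Every finite-dimensional differential module over $\bK$ is uniquely a direct sum of submodules $M_\lambda$, $\lambda\in\cP$, such that all composition factors of $M_\lambda$ have exponential part $\lambda$.

Let $\lambda_1,\dots,\lambda_n$ be the exponential parts of the factors of $L$, and let $m_\lambda$ be the multiplicity of $\lambda$ among them. By Gauss's lemma they lie in $\bO$, and $L^\circ=\prod_i(y-\lambda_i(0))$. Multiplying initial terms gives, for every $\lambda\in\cP$,
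\begin{equation}\label{eq:in}
\ini_\lambda L=\gamma_\lambda x^{w_\lambda}\chi_\lambda(\theta),\qquad
\gamma_\lambda x^{w_\lambda}=x^{km_\lambda}\prod_{\lambda_i\neq\lambda}\lt(\lambda-\lambda_i),
\end{equation}
where $\chi_\lambda$ is monic of degree $m_\lambda$ and $w_\lambda=\sum_i\kappa(\lambda,\lambda_i)$. Unless otherwise stated, $\lambda$ will range over the exponential parts of $L$.

\begin{definition}
The \emph{type} $\tau$ of $L$ is the set of the pairs $(\lambda,\chi_\lambda)$. The roots of $\chi_\lambda$ are the \emph{exponents} at $\lambda$. The \emph{level} of an operator $E\in\bK[\delta]$ of order $<n$, relative to $\tau$, is
\[
\ell(E)=\min_\lambda\big(v_\lambda(E)-w_\lambda\big).
\]
If $\ell(E)\geq s$, its \emph{symbol} $[E]_s$ is the element of the $n$-dimensional space
\[
W=\bigoplus_\lambda\C[\theta]/(\chi_\lambda)
\]
whose $\lambda$-component is $\gamma_\lambda^{-1}p_{w_\lambda+s}$, where $E=\sum_rx^rp_r(\theta_\lambda)$.
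\end{definition}

By \eqref{eq:in}, the operators of type $\tau$ are exactly the $L+E$ with $E\in K[\delta]$ of order $<n$ and $\ell(E)>0$. Their coefficients are automatically in $\cO$, since their factors are defined over $\bO$.

The automorphism $\sigma$ permutes the exponential parts, and $\chi_{\sigma\lambda}=\chi_\lambda$. The symbols at level $s$ of operators defined over $K$ therefore lie in
\[
W_s=\{p\in W:\ p_{\sigma\lambda}=\mathrm e^{2\pi\mathrm is}p_\lambda\ \text{ for all }\lambda\}.
\]
This space is nonzero only for a discrete set of $s$.

\begin{lemma}\label{lem:level}
The operators
\[
B_{\lambda,j}=x^{km_\lambda}\prod_{\lambda_i\neq\lambda}(\delta-\lambda_i)\cdot\theta_\lambda^j,\qquad 0\leq j<m_\lambda,
\]
with any fixed order of the factors, form a $\bK$-basis of the operators of order $<n$. If $E=\sum a_{\lambda,j}B_{\lambda,j}\neq0$, then $\ell(E)=\min v(a_{\lambda,j})$, the symbol of $E$ at this level is nonzero, and $v_{\lambda'}(E)\geq w_{\lambda'}+\ell(E)$ for every $\lambda'\in\cP$. Every element of $W_s$ is the symbol of an operator defined over $K$.
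\end{lemma}

\begin{proof}
One has $\ini_\lambda B_{\lambda,j}=\gamma_\lambda x^{w_\lambda}\theta^j$, while for $\lambda'\neq\lambda$ in $\cP$
\[
v_{\lambda'}(B_{\lambda,j})=w_{\lambda'}+(m_\lambda-j)\big(k-\kappa(\lambda,\lambda')\big)>w_{\lambda'} .
\]
So these $n$ operators have level $0$, and their symbols are the monomial basis of $W$. This gives all the assertions, the last one after averaging over $\sigma$.
\end{proof}

\subsection{Formal classification}

We first associate some linear algebra to a type $\tau$. Order the exponential parts, with their repetitions, so that $\lambda_{j+1}$ minimizes $\sum_{i\leq j}\kappa(\lambda,\lambda_i)$ among $\lambda\in\{\lambda_{j+1},\dots,\lambda_n\}$. Let $s_j$ be this minimum, for $0\leq j<n$. Then
\begin{equation}\label{eq:D}
\sum_js_j=\sum_{i<j}\kappa(\lambda_i,\lambda_j),\qquad
s_j\leq D:=\max_i\sum_{i'\neq i}\kappa(\lambda_i,\lambda_{i'})\leq(n-1)k .
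\end{equation}
Let $m_\lambda(j)$ be the multiplicity of $\lambda$ among $\lambda_1,\dots,\lambda_j$, and put $I_j=\{\lambda: m_\lambda(j)=m_\lambda\}$. Define $e_j\in W$ as follows. Its $\lambda$-component is $0$ if $\lambda\in I_j$, and otherwise it is the coefficient of $x^{s_j}$ in the monomial
\begin{equation}\label{eq:newton}
x^{km_\lambda(j)}\prod_{i\leq j,\ \lambda_i\neq\lambda}\lt(\lambda-\lambda_i)\cdot\theta^{m_\lambda(j)} .
\end{equation}
Let $H_s:W\to W$ multiply the $\lambda$-component by $\chi_\lambda(\theta+s)$, and put
\[
G_s=W_s\cap\operatorname{span}\{e_j: s_j\leq s\},\qquad T_s=H_sG_s\subset W_s .
\]

\begin{definition}
A level $s>0$ is \emph{resonant} if $H_s$ is not injective on $G_s$. The type is \emph{non-resonant} if it has no resonant level.
\end{definition}

A resonant level is a difference of two exponents at the same $\lambda$, as otherwise $H_s$ is invertible. It is also at least $k$. Indeed, for $s<k$ the elements of $G_s$ have constant components, and $\chi_\lambda(\theta+s)\not\equiv0$ modulo $\chi_\lambda$. In particular a type with $n$ distinct exponential parts is non-resonant, however high their contact. By \eqref{eq:D} and Lemma~\ref{lem:basis} below,
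\begin{equation}\label{eq:full}
T_s=W_s\quad\text{for every non-resonant level } s>0 \text{ with } s\geq D .
\end{equation}

The normal form depends on the following choices, made once for each type. Choose an operator $L_0$ of type $\tau$. For $s>0$ choose a complement $C_s$ of $T_s$ in $W_s$, and a linear map $E_s$ from $C_s$ to the operators over $K$ of order $<n$ and level $\geq s$, such that $[E_s(a)]_s=a$. Only finitely many $C_s$ are nonzero. For each subspace $T$ with $T_s\subset T\subset W_s$ choose a complement $T^{\mathsf c}$ of $T$ in $W_s$ contained in $C_s$. One may take orthogonal complements throughout. Finally, for $L$ of type $\tau$ put
\[
T_s(L)=\big\{[L'-L]_s:\ L'\sim L,\ \ \ell(L'-L)\geq s\big\}.
\]

\begin{theorem}[Formal gauge classification]\label{thm:main}
The type is a formal gauge invariant. For every type $\tau$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
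\item The set $T_s(L)$ is a linear subspace of $W_s$ containing $T_s$, and is computed by \eqref{eq:TL} below. It depends only on $L$ modulo operators of level $\geq s$. It equals $T_s$ if no level below $s$ is resonant.
\item Every operator of type $\tau$ is equivalent to exactly one operator
\begin{equation}\label{eq:nf}
L_0+\sum_{s>0}E_s(a_s),\qquad a_s\in T_s\Big(L_0+\sum_{r<s}E_r(a_r)\Big)^{\mathsf c}.
\end{equation}
\item If $\tau$ is non-resonant, the $a_s$ range freely over the spaces $C_s$. The normal forms then fill an affine space of dimension
\begin{equation}\label{eq:d}
d=\sum_{i<j}\kappa(\lambda_i,\lambda_j)-\frac{n+b}2+c .
\end{equation}
Here $b=\dim W_0$ is the sum of the $m_\lambda$ over representatives of the $\sigma$-orbits, and $c$ is the number of distinct eigenvalues of $A(0)$.
\item The choices can be made so that all normal forms have polynomial coefficients. If some operator of type $\tau$ has $Q_1=0$, they can moreover all be taken with $Q_1=0$.
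\end{enumerate}
\end{theorem}

A transformation between traceless systems has constant determinant. So (iv) gives the classification for $\mathfrak{sl}_n(\C)$ as well.

\begin{corollary}[Sufficient jets]\label{cor:jet}
Let $s_*$ be the largest resonant level of $L$, or $0$ if there is none. If $N\geq k+2D$ and $N>k+D+s_*$, then every $L'$ with $Q'_j\equiv Q_j \pmod{x^N}$ for all $j$ is equivalent to $L$. For $n\geq2$ and non-resonant $L$ one can always take $N=(2n-1)k$, and no smaller number has this property.
\end{corollary}

\begin{corollary}[Spectral curves]\label{cor:curve}
Suppose that the $\lambda_i$ are distinct, and let $\Sigma$ be the curve $\prod_i(y-\lambda_i(x))=0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\Sigma$ has a single branch, then $C_s$ is a line when $ns$ is a gap of the semigroup of $\Sigma$, and is zero otherwise.
\item Let $0<m<nk$ be prime to $n$, where $n\geq2$. Consider the operators with $Q_1=0$, $v(Q_n)=m$ and $v(Q_j)\geq jm/n$ for all $j$. Each of them is equivalent to exactly one of them in which all $Q_j$ are polynomials of degree $<k+m$.
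\end{enumerate}
\end{corollary}

The proofs take place in $M=\bK\otimes\Lambda=\bigoplus M_\lambda$. Write $u=\sum u_\lambda$. For a set $I$ of exponential parts let $L_I$ be the minimal monic annihilator of $\sum_{\lambda\in I}u_\lambda$. This vector is cyclic in $\bigoplus_{\lambda\in I}M_\lambda$. So $L_I$ is a right factor of $L$, with coefficients in $\bO$, whose exponential parts are the $\lambda\in I$ with multiplicities $m_\lambda$. By \eqref{eq:in}, the operator $x^{-km_\lambda}L_{\{\lambda\}}$ is a monic polynomial in $\theta_\lambda$ over $\bO$ with reduction $\chi_\lambda$.

For $z=\sum_\lambda\sum_{j<m_\lambda}a_{\lambda,j}\theta_\lambda^ju_\lambda$ put $v(z)=\min v(a_{\lambda,j})$. If $v(z)\geq r$, let $[z]_r\in W$ be the vector whose coordinates in the monomial basis are the coefficients of $x^r$ in the $a_{\lambda,j}$. By the above, $\theta_\lambda$ does not lower valuations on $M_\lambda$. Hence, if $z\in M_\lambda$, $v(z)\geq r$ and $\ini_\lambda P=x^sp(\theta)$, then
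\begin{equation}\label{eq:action}
v(Pz)\geq r+s,\qquad [Pz]_{r+s}=p(\theta+r)\,[z]_r .
\end{equation}
Together with Lemma~\ref{lem:level}, this shows that the level and symbol of an operator $E$ of order $<n$ can be read from $Eu$:
\begin{equation}\label{eq:read}
\ell(E)=\min_\lambda\big(v(Eu_\lambda)-w_\lambda\big),\qquad
[E]_s=\sum_\lambda\gamma_\lambda^{-1}[Eu_\lambda]_{w_\lambda+s}.
\end{equation}

The position of $\Lambda$ in $M$ varies with $L$. The next lemma says that its symbols depend only on the type.

\begin{lemma}\label{lem:basis}
The vectors $e_0,\dots,e_{n-1}$ form a basis of $W$. There are monic operators $N_j\in\bO[\delta]$ of order $j$ with $v(N_ju)=s_j$ and $[N_ju]_{s_j}=e_j$. Consequently
\[
G_s=\{[z]_s:\ z\in\Lambda,\ v(z)\geq s\}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_{i+1}$. The coefficient of $\theta^{m_\lambda(i)}$ in the $\lambda$-component is nonzero for $e_i$. It vanishes for $e_j$ with $j>i$, because $m_\lambda(j)>m_\lambda(i)$. So the $e_j$ form a basis.

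To construct $N_j$, start from $L_{I_j}$. For each $i\leq j$ with $\lambda_i\notin I_j$ in turn, multiply on the left by $\delta-\lambda_i-ax^k$, where $a$ is the value of $v_{\lambda_i}$ on the operator built so far. These factors depend only on $\tau$. Since $x^k(\theta-a)x^a=x^{k+a}\theta$, the term $\ini_\lambda N_j$ equals \eqref{eq:newton} for each $\lambda\notin I_j$. Its valuation is $\sum_{i\leq j}\kappa(\lambda,\lambda_i)$, which is at least $s_j$ by the choice of the ordering. For $\lambda\in I_j$ one has $N_ju_\lambda=0$. Thus $v(N_ju)=s_j$ and $[N_ju]_{s_j}=e_j$, by \eqref{eq:action}.

The $N_ju$ form a basis of $\bO\otimes\Lambda$. As their symbols are independent,
\begin{equation}\label{eq:orth}
v\Big(\sum_j a_jN_ju\Big)=\min_j\big(v(a_j)+s_j\big).
\end{equation}
So the symbols of $\bO\otimes\Lambda$ at level $s$ form the span of the $e_j$ with $s_j\leq s$. Averaging over $\sigma$ gives the last assertion.
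\end{proof}

For $z\in M$ let $R_L(z)$ be the operator of order $<n$ defined by
\[
R_L(z)\,u=Lz .
\]
If $z=Pu$, it is the remainder of $LP$ under right division by $L$. The map $R_L$ is $\C$-linear and commutes with $\sigma$. Put $\Lambda^+=\{z\in\Lambda: v(z)>0\}$.

\begin{lemma}\label{lem:change}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For $z\in\Lambda^+$ the vector $u+z$ is a generator, and it defines the same valuation on $M$ as $u$. Every $L'\sim L$ is the annihilator of such a vector.
\item If $v(z)\geq r$, then $\ell(R_L(z))\geq r$ and $[R_L(z)]_r=H_r[z]_r$.
\item If $L'$ is the annihilator of $u+z$ with $z\in\Lambda^+$, then $L'-L$ and $-R_L(z)$ have the same level, and the same symbol at that level.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $k\geq1$, the $\lambda$-component of $[Pu]_0$ is the constant $P^\circ(\lambda(0))$, for $P\in\cO[\delta]$. So $Pu\in u+\Lambda^+$ if and only if $P^\circ=1$ at all roots of $L^\circ$. Such a vector is a generator. The valuation is unchanged because $v(\theta_\lambda^jz_\lambda)>0$.

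By the splitting lemma \cite[\S\,11]{W}, a system with $k\geq1$ is formally gauge equivalent to a block-diagonal one, with one block for each eigenvalue $a$ of $A(0)$. Let $\pi_a$ be the corresponding projectors of $\Lambda$. They commute with $\delta$, and reduce to the spectral projectors of $\C[y]/(L^\circ)$. If $Pu$ is any generator, the automorphism $\sum_aP^\circ(a)^{-1}\pi_a$ takes it into $u+\Lambda^+$ without changing its annihilator.

(b) This follows from \eqref{eq:in}, \eqref{eq:action} and \eqref{eq:read}.

(c) Put $E=L'-L$. Then $Eu+Ez=-R_L(z)u$. If $E\neq0$, then $v(Ez_\lambda)>w_\lambda+\ell(E)$ for every $\lambda$, and the claim follows from \eqref{eq:read}. If $E=0$, then $R_L(z)=0$.
\end{proof}

Part (c) holds even when the level of $R_L(z)$ is much higher than $v(z)$. This is why the problem remains linear at resonances. Parts (a) and (c) give
\begin{equation}\label{eq:TL}
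T_s(L)=\big\{[R_L(z)]_s:\ z\in\Lambda^+,\ \ \ell(R_L(z))\geq s\big\}.
\end{equation}
By (b), only the class of $z$ modulo vectors of valuation $>s$ matters here, so the computation is finite-dimensional.

\begin{lemma}\label{lem:stable}
If $\ell(L'-L)\geq s>0$, then $T_s(L')=T_s(L)$.
\end{lemma}

\begin{proof}
We mark by a prime the objects attached to $L'$. Fix a set $I$ and write $L'=FL'_I$. For $\lambda\in I$ the term $\ini_\lambda F$ does not involve $\theta$, so $F$ shifts valuations on $M_\lambda$ by exactly $w_\lambda-v_\lambda(L_I)$. From
\[
F(L'_I-L_I)u_\lambda=(L'-L)u_\lambda
\]
we get $v\big((L'_I-L_I)u_\lambda\big)\geq v_\lambda(L_I)+s$ for $\lambda\in I$. Now apply \eqref{eq:read} and the estimate in Lemma~\ref{lem:level} to $L_I$ in place of $L$; neither uses that $L$ is defined over $K$. This gives
\[
v_\lambda(L'_I-L_I)\geq v_\lambda(L_I)+s\qquad\text{for every }\lambda\in\cP .
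\]
Taking $I=I_j$, we obtain $v_\lambda(N'_j-N_j)\geq v_\lambda(N_j)+s$. Identify $M'$ with $M$ as a vector space through the bases $\theta_\lambda^ju'_\lambda$ and $\theta_\lambda^ju_\lambda$. Taking $I=\{\lambda\}$ shows that the two matrices of $\theta_\lambda$ agree modulo $x^s\bO$. Hence $v(Pu'_\lambda-Pu_\lambda)\geq v_\lambda(P)+s$ for every operator $P$.

Let $z=\sum a_jN_ju\in\Lambda^+$ satisfy $\ell(R_L(z))\geq s$, and put $z'=\sum a_jN'_ju'$. In the $\lambda$-components of $z$ and $z'$ the terms with $\lambda\in I_j$ vanish. For the other terms $v_\lambda(a_jN_j)>0$, by \eqref{eq:orth}. So the $\lambda$-components of $L'z'$ and $Lz$ differ by a vector of valuation $>w_\lambda+s$. By \eqref{eq:read}, $R_{L'}(z')$ has level $\geq s$ and $[R_{L'}(z')]_s=[R_L(z)]_s$. Averaging $z'$ over $\sigma$ proves that $T_s(L)\subset T_s(L')$. The other inclusion follows by symmetry.
\end{proof}

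\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:change}, equivalent operators differ by an operator of positive level, and so have the same type.

(i) By \eqref{eq:TL} the set $T_s(L)$ is a linear subspace. The vectors $z$ with $v(z)\geq s$ contribute exactly $T_s$, by Lemmas~\ref{lem:basis} and \ref{lem:change}(b). If $v(z)=r<s$ and $\ell(R_L(z))\geq s$, then $H_r[z]_r=0$, so $r$ is resonant. The remaining assertion is Lemma~\ref{lem:stable}.

(ii) We go through the discrete set of levels in increasing order. Suppose that
\[
L=L_{<s}+E,\qquad L_{<s}=L_0+\sum_{r<s}E_r(a_r),\qquad \ell(E)\geq s .
\]
Decompose $[E]_s=a_s+t$ with $a_s\in T_s(L_{<s})^{\mathsf c}$ and $t\in T_s(L_{<s})=T_s(L)$. A change of generator $u\mapsto u+z$ removes $t$, and we pass to the next level. For large $s$ one has $T_s=W_s$, so $z$ can be taken with $v(z)\geq s$. The valuation is the same for all the successive generators, and it defines the $x$-adic topology of $\Lambda$. Hence they converge to a generator. By Lemma~\ref{lem:change}(b) and (c), its annihilator is the limit of their annihilators, which has the form \eqref{eq:nf}.

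If two equivalent normal forms agree below the level $s$, then $a'_s-a_s$ lies both in $T_s(L_{<s})$ and in its complement. So they agree at the level $s$ too, and by induction they are equal.

(iii) The first assertion follows from (i), and $d=\sum_{s>0}(\dim W_s-\dim G_s)$. Let $\Lambda^\sharp=\{z\in K\otimes\Lambda: v(z)\geq0\}$. Then
\[
\dim_\C\Lambda^\sharp/\Lambda=\sum_{s\geq0}(\dim W_s-\dim G_s)=d+b-c,
\]
because $\dim G_0=c$ by the proof of Lemma~\ref{lem:change}(a). We compute the same number from determinants with respect to the basis $\theta_\lambda^ju_\lambda$. By Lemma~\ref{lem:basis}, the determinant of a basis of $\Lambda$ has valuation $\sum s_j$. Since $W=\bigoplus_{0\leq s<1}W_s$, a basis of $\Lambda^\sharp$ is obtained by lifting bases of these $W_s$ to $\sigma$-invariant vectors of valuation $s$. Its determinant has valuation
\[
\sum_{0<s<1}s\dim W_s=\frac{n-b}2,
\]
as $\dim W_s=\dim W_{1-s}$. Thus $d+b-c=\sum s_j-\frac{n-b}2$, which is \eqref{eq:d}.

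(iv) Suppose that $L_0$ has $Q_1=0$. By Lemma~\ref{lem:level}, the coefficient of $\delta^{n-1}$ in an operator of level $\geq s$ has valuation $\geq k+s$. For an integer $i\geq1$, the operator $[L_0,x^i]=R_{L_0}(x^iu)$ has level $\geq i$ and symbol in $T_i$, and its coefficient of $\delta^{n-1}$ is $ni\,x^{k+i}$. Subtracting from $E_s(a)$ a series of these operators with $i\geq s$ removes the term in $\delta^{n-1}$. This only replaces $C_s$ by another complement of $T_s$. Finally, in all cases, truncating the coefficients at a high order changes neither the type of $L_0$ nor the symbols $[E_s(a)]_s$.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:jet}]
Since $w_\lambda\leq k+D$, one has $\ell(L'-L)\geq N-k-D$. By \eqref{eq:full}, $C_s=0$ from this level on. So if we take $L_0=L$, the normal form of $L'$ is $L$. The optimality follows from the example for $\SL_n$ in the proof of Theorem~\ref{thm:G}(ii). Its leading matrix is cyclic, its exponents have irrational differences, and congruent systems have congruent companion forms.
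\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:curve}]
(i) Here $H_s$ is multiplication by $s$, so $T_s=G_s$. Evaluate the polynomial $\prod_{i\leq j}(y-\lambda_i)$ at $\lambda_1,\dots,\lambda_n$. The resulting vector has valuation $s_j$ and leading coefficient $e_j$. As in Lemma~\ref{lem:basis}, it follows that $G_s$ is the space of leading coefficients at $x^s$ of the functions on $\Sigma$. For a single branch, $W_s$ is a line when $ns\in\Z$, and $G_s\neq0$ exactly when $ns$ belongs to the semigroup.

(ii) Give $x$ the weight $1$ and $\delta$ the weight $m/n<k$. Then lowest-weight parts of operators multiply as commutative polynomials, and that of $L$ is $y^n-qx^m$ with $q\neq0$. So the leading terms of the $\lambda_i$ are the $n$ roots of $qx^m$, and $\Sigma$ is a branch whose semigroup is generated by $n$ and $m$. One has $w_\lambda=k+(n-1)m/n$, hence
\[
n\,\ell(x^a\delta^j)=n(a-k-m)+m(j+1).
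\]
For $0\leq j\leq n-2$ and $0\leq a<k+m$ these integers are distinct, and the positive ones are precisely the gaps. Use the corresponding monomials to define the maps $E_s$. Truncating the $Q_j$ modulo $x^{k+m}$ does not change the type, so we may take the truncation as $L_0$. The normal forms are then exactly the operators of this type with $Q_1=0$ and $\deg Q_j<k+m$.
\end{proof}

\subsection{Ranks two and three}

\begin{example}[Rank two]\label{ex:two}
Let $L=\delta^2-Q$ and $m=v(Q)$, so that $2D=\min\{m,2k\}$. For $0<s<D$ the space $G_s$ lies in the span of the vector with all components equal to $1$. If $m<2k$, the symbol of $x^j$ is proportional to $(1,-1)$. If $m\geq2k$, it is $1$, whereas $H_s1$ has degree one in $\theta$. So the levels below $D$ contribute to the normal form the monomials $x^j$ with $k+D<j<k+2D$. Without resonance, the complete invariant is therefore $Q$ modulo $x^{k+\max\{1,2D\}}$.

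Resonance occurs exactly when $Q=\mu x^{2k}+\cdots$, where $\mu$ may vanish, and $4\mu+k^2=l^2$ for an integer $l\geq k$. Then $l$ is the only resonant level, and $T_l$ is spanned by $H_l1$. The unique normal form is
\[
(Q\bmod x^{3k})+a\,x^{2k+l},\qquad a\in\C .
\]
This agrees with \cite[Theorem 2.7]{K} except in one point. For $l>k$ it is stated there that the resonant invariant matters only through its vanishing, unless the transformation is tangent to the identity. For $k\geq1$ the number $a$ is in fact invariant under all formal gauge transformations. The reason is that $T(0)$ commutes with the nilpotent matrix $A(0)$, and so cannot rescale the two solutions separately.
\end{example}

\begin{example}[Truncation does not suffice]\label{ex:jets}
Let $k\geq2$ and $L=\delta^3-px^2\delta-qx^3$, where $pq\neq0$ and $f(y)=y^3-py-q$ has distinct roots $a_i$. Then $\lt(\lambda_i)=a_ix$ and $D=2$. The space $T_1$ is spanned by the vectors $(1)_i$ and $(a_i)_i$. The operator $E=\alpha x^{k+3}+\beta x^{k+2}\delta$ has the symbol $\big((\alpha+\beta a_i)/f'(a_i)\big)_i$ at level $1$. Since $yf'(y)\equiv2py+3q$ modulo $f$, we find that
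\[
L+E\sim L\quad\Longleftrightarrow\quad(\alpha,\beta)\in\C\cdot(3q,2p).
\]
Changing either coefficient alone changes the class, but a suitable change of both does not. So no pair of jets of $Q_2$ and $Q_3$ is a complete invariant.
\end{example}

\begin{example}[Resonance]\label{ex:res}
Let $k=1$, and let $L_{\epsilon,t}$ be the operator with the solutions
\[
y_1=x^6,\qquad y_2=x^3+\epsilon x^6\log x,\qquad y_3=1+tx^6\log x .
\]
Its type is constant, and its Taylor coefficients are polynomials in $(\epsilon,t)$. Let $\Pi\in\cO[x\tdd]$ be the operator of order two with $\Pi y_1=\Pi y_2=0$ and $\Pi1=1$. For $\epsilon\neq0$ the operator $1-\frac t\epsilon x^3\Pi$ lies in $1+x\cO[\delta]$. It fixes $y_1$ and $y_2$, and sends $1$ to $y_3-\frac t\epsilon y_2$. Hence $L_{\epsilon,0}\sim L_{\epsilon,1}$. But $L_{0,0}\not\sim L_{0,1}$, since only the latter has a logarithmic solution. So no continuous invariant separates the classes, and the subspaces in \eqref{eq:nf} have to jump.
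\end{example}

\begin{example}[A non-cyclic leading matrix]\label{ex:noncyclic}
Let $k\geq2$, let $a_1,a_2,a_3$ be distinct, and put
\[
A_t=\begin{pmatrix}a_1x&t&1\\0&a_2x&0\\0&0&a_3x\end{pmatrix}.
\]
These systems have the same characteristic polynomial and conjugate leading matrices. Those with $t\neq0$ are conjugate by constant diagonal matrices. A gauge transformation from $A_0$ to $A_1$ would be upper triangular, since $\delta f=(a_i-a_j)xf$ has no nonzero solution in $K$ for $i\neq j$. But $A_0(0)$ and $A_1(0)$ are not conjugate by an upper triangular matrix. Again, no continuous invariant separates the classes.
\end{example}

\section{Sufficient jets of arbitrary systems}\label{sec:3}

Let $G$ be a connected reductive group which is not a torus. Let $\g$ be its Lie algebra, $\mathfrak t\oplus\mathfrak n$ a Borel subalgebra, and $h$ the largest Coxeter number of its simple factors. The heights of the roots lie between $1-h$ and $h-1$. Consider a system \eqref{eq:system} with any $A\in\g(\cO)$, and the action $g\cdot A=\operatorname{Ad}_gA+(\delta g)g^{-1}$.

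By the existence of canonical forms \cite{BV,FH}, some element of $G(\bK)$ takes $A$ into the Borel subalgebra. By the Iwasawa decomposition it can be chosen in $G(\bO)$. This gives a \emph{triangular frame} in which
\[
A=\mu+\eta,\qquad \mu\in\mathfrak t(\bO),\quad\eta\in\mathfrak n(\bO).
\]
Put $\kappa=\max_\alpha\min\{k,v(\alpha(\mu))\}$, where $\alpha$ runs over the roots. This number is determined by the exponential parts of the adjoint system $\delta Y=[A,Y]$. For $\delta^2-Q$ with $m<2k$ it is $m/2$. In this section non-resonance means the following:
\begin{equation}\label{eq:NR}
\text{the adjoint system has no nonzero nilpotent solution in }\g(\bK).
\end{equation}
As the proof below shows, this holds if and only if no $\alpha(\mu)$ has the form $ax^k+(\text{higher terms})$ with $a\in\Q$. In particular it is automatic when $\kappa<k$.

\begin{theorem}[Sufficient jets]\label{thm:G}
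\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Assume \eqref{eq:NR}. If $N>k$ and $N\geq k+2(h-1)\kappa$, then every $A'\equiv A\pmod{x^N}$ is $G(\cO)$-equivalent to $A$. In particular $N=(2h-1)k$ always suffices.
\item For every simple $G$ and every $k\geq1$ there is a system satisfying \eqref{eq:NR}, with regular nilpotent $A(0)$, for which $N=(2h-1)k-1$ does not suffice.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) \emph{Step 1: the root components.} Suppose that $\alpha(\mu)$ is not of the form $ax^k+\cdots$ with $a\in\Q$. Comparing leading terms shows that $\delta-\alpha(\mu)$ is then bijective on $\bK$, and that its inverse lowers valuations by at most $\kappa$. This applies to every root. Otherwise, take an exceptional positive root $\alpha$ of maximal height. The operator $\delta-\alpha(\mu)$ has a nonzero kernel, and solving for the components of greater height gives a solution of the adjoint system in $\mathfrak n(\bK)$. This contradicts \eqref{eq:NR}.

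\emph{Step 2: the linear equation.} In the triangular frame, give $x^sZ$ the weight $s+\kappa i$ when $Z\in\g$ has height $i$, with $\mathfrak t$ in height $0$. Then $\ad\eta$ raises heights, and it raises weights by at least $\kappa$. Let $E$ have weight $\geq k+w$, where $w>0$. We solve
\begin{equation}\label{eq:hom}
\delta X-[A,X]=E
\end{equation}
by increasing height. By Step 1 the components of negative height have weight $\geq k+w-\kappa$. In height $0$ we invert $\delta$ on a series of valuation $\geq k+w$, and get a component of weight $\geq w$. The components of positive height then have weight $\geq w$ as well. So $X$ has weight $\geq w$.

The same recursion shows that a solution $Y$ of the adjoint system has no component of negative height. Its $\mathfrak t$-component is an arbitrary constant, which determines $Y$, and $Y$ has weight $\geq0$. So a nondegenerate invariant form on $\g$ restricts to a nondegenerate form on these solutions. It follows that $X$ is the only solution of \eqref{eq:hom} such that $\langle X,Y\rangle$ has zero constant term for every $Y$. In the original frame this characterization is $\sigma$-invariant. Hence, if $E$ is defined over $K$ in that frame, so is $X$.

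\emph{Step 3: iteration.} The difference $E=A'-A$ has weight $\geq k+w$ with $w=N-k-(h-1)\kappa$. By assumption $w>0$ and $w\geq(h-1)\kappa$. So $X$ has no pole, its constant term is nilpotent, and $\exp(-X)\in G(\cO)$. By \eqref{eq:hom},
\[
\exp(-X)\cdot(A+E)=A+\Big(\mathrm e^{-\ad X}-\frac{1-\mathrm e^{-\ad X}}{\ad X}\Big)E .
\]
The new difference has weight $\geq k+2w$. Repeating the step gives a convergent product in $G(\cO)$ which takes $A'$ to $A$.

(ii) Let $\mathsf e$ be the sum of the simple root vectors, $\mathsf f$ a lowest root vector, and $\rho$ the half-sum of the positive coroots. For $\mu_0\in\mathfrak t$ put
\[
A=x^k(\mu_0-k\rho)+\mathsf e,\qquad A'=A+x^{(2h-1)k-1}\,\mathsf f .
\]
The transformation $x^{k\rho}$ of the adjoint group takes these to $x^kJ$ and $x^k(J+x^s\mathsf f)$, where $J=\mu_0+\mathsf e$ and $s=(h-1)k-1$. Take $\mu_0$ generic, so that no nonzero element of the root lattice has a rational value on it. Then \eqref{eq:NR} holds. If $s=0$, then $\g=\mathfrak{sl}_2(\C)$, and the two systems have non-conjugate monodromies for generic $\mu_0$.

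Let $s>0$, and suppose that $g\in G(\cO)$ takes $A$ to $A'$. Expand $\tilde g=x^{k\rho}gx^{-k\rho}$ in the adjoint representation. No two eigenvalues of $\ad J$ differ by a nonzero integer, so the recursion for the coefficients gives
\[
\tilde g=\big(1+x^s\ad X+O(x^{s+1})\big)g_0,\qquad X=(s-\ad J)^{-1}\mathsf f,
\]
with $g_0$ constant and invertible. As $g$ has no pole, the coefficient of $x^j$ in $\tilde g$ raises heights by at most $j/k$. So $g_0$ and $g_0^{-1}$ do not raise heights, and $\ad X$ raises them by at most $s/k<h-1$. Therefore $X$ has no component along the highest root. But this component is a rational function of $\mu_0$ whose value at $\mu_0=0$ is $s^{1-2h}(\ad\mathsf e)^{2h-2}\mathsf f$. The latter is nonzero by the representation theory of the principal $\mathfrak{sl}_2(\C)$. For generic $\mu_0$ this is a contradiction.
\end{proof}

\section{Formal invariants of unfoldings}\label{sec:4}

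We return to an operator $L$ as in \eqref{eq:L}. An \emph{unfolding} of $L$ is a system
\[
P(x,\epsilon)\tdd y=A(x,\epsilon)y
\]
over $\C[[x,\epsilon]]$, with any finite number of parameters $\epsilon$, such that $P(x,0)=x^{k+1}$ and $A(x,0)$ is the companion matrix of $L$. Formal equivalence now refers to $\GL_n(\C[[x,\epsilon]])$. Let $V$ be a complement of $R_L(\Lambda)$ in the space of operators of order $<n$ over $\cO$. We identify an operator in $\delta$, or in $P\tdd$, with the tuple of its coefficients.

\begin{theorem}\label{thm:unf}
Suppose that the type of $L$ is non-resonant. Then
\[
\dim V=nk+c+2\sum_{i<j}\kappa(\lambda_i,\lambda_j).
\]
Every unfolding of $L$ is formally equivalent to the companion system of exactly one operator $L+\sum_{\beta\neq0}\epsilon^\beta V_\beta$ with $V_\beta\in V$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:change}(b) and non-resonance, $R_L$ is injective on $\Lambda^+$. So its kernel on $\Lambda$ is spanned by the $c$ vectors $\pi_au$. By \eqref{eq:full}, for large $s$ it maps the lattice $\{z\in\Lambda: v(z)\geq s\}$ bijectively onto the operators of level $\geq s$. Under $E\mapsto Eu$, the latter form the image of the same lattice by the $K$-linear map which multiplies $M_\lambda$ by $\gamma_\lambda x^{w_\lambda}$. The determinant of this map has valuation $\sum_iw_{\lambda_i}$. Hence $\dim V=c+\sum_iw_{\lambda_i}$, as claimed.

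The generator $u$ puts the unfolding in companion form. Replacing $u$ by $u+\epsilon^\beta z$ changes the operator by $-\epsilon^\beta R_L(z)$, up to terms of higher order in $\epsilon$. This gives the normal form by induction on the order.

For uniqueness, note that the projectors $\pi_a$ extend to the unfolding. Indeed, if $x$ has weight $1$ and each $\epsilon_i$ has weight $2$, then $P\tdd$ raises weights, and the splitting lemma has the same proof. Suppose that the annihilators of two generators $u$ and $u'$ are both in normal form. At $\epsilon=0$ the vector $u'$ lies in $\ker R_L$, so after an automorphism $u'=u+O(\epsilon)$. Let $\sum_{|\beta|=j}\epsilon^\beta z_\beta$ be the lowest part of $u'-u$. Then $R_L(z_\beta)\in V$, so $R_L(z_\beta)=0$, and this part is removed by a further automorphism built from the $\pi_a$. Thus the two normal forms agree to every order.
\end{proof}

For $L=\delta^2-Q$ and $f,g\in\cO$ a direct computation gives
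\[
R_L\big((f+g\delta)u\big)=(2\delta f+\delta^2g)\,\delta+\big(\delta^2f+2Q\,\delta g+g\,\delta Q\big).
\]
With $f=-\frac12\delta g$ this becomes $\mathcal Lg=2Q\,\delta g+g\,\delta Q-\frac12\delta^3g$. If $0<m<2k$, then $\mathcal Lx^j$ has valuation $j+k+m$. So one can take $V$ to consist of the operators $q_1\delta+q_2$ with $\deg q_1\leq k$ and $\deg q_2<k+m$. For a traceless unfolding the coefficient $q_1$ of the normal form is divisible by $P$, hence zero. The complete formal invariant is then a polynomial in $x$ of degree $<k+m$ with coefficients in $\C[[\epsilon]]$. For $m=1$ it is the remainder of $Q$ modulo $P$, as in \cite[Theorem 6.1]{K}, and is analytic when the unfolding is. For larger $m$ this fails.

\begin{proposition}
Let $2\leq m<2k$. The formal normal form of the polynomial unfolding
\[
P=x^{k+1},\qquad Q=x^m-\epsilon_1+\epsilon_2x^{k+m+1}
\]
is divergent.
\end{proposition}

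\begin{proof}
For $\epsilon_2=0$ the family is in normal form. The term of the normal form which is linear in $\epsilon_2$ is therefore the reduction of $x^{k+m+1}$ to degree $<k+m$ modulo the image of $\mathcal L$, formed with $Q=x^m-\epsilon_1$. The reduction is performed by the rules
\[
(2j+m)\,x^{j+k+m}\equiv2j\,\epsilon_1x^{j+k}+\tfrac12j(j+k)(j+2k)\,x^{j+3k},\qquad j\geq0 .
\]
These raise the weight if $x$ has weight $1$ and $\epsilon_1$ has weight $m+1$, so the process converges formally. Let $\varphi_j\in\C[[\epsilon_1]]$ be the coefficient of $x^{k+1}$ in the reduction of $x^{k+j}$. All these series have non-negative coefficients, and $\varphi_1=1$ because $m\geq2$. For $j\geq1$ the rules give the coefficientwise inequalities
\[
\varphi_{j+m}\geq\tfrac14j^2\,\varphi_{j+2k},\qquad \varphi_{j+m}\geq\tfrac2{m+2}\,\epsilon_1\varphi_j .
\]
Start from $\varphi_{m+1}$. Apply the first inequality $mt$ times, and then the second one $1+(2k-m)t$ times, which leads to $\varphi_1$. It follows that the coefficient of $\epsilon_1^{1+(2k-m)t}$ in $\varphi_{m+1}$ is at least $C^{-t}\big((mt)!\big)^2$ for all $t\geq1$, with a constant $C$. So $\varphi_{m+1}$ diverges.
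\end{proof}

\end{document}
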